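\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{The length of a shortest $k$-radius sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-radius sequence is a sequence in which every two symbols of the
alphabet appear somewhere at distance at most $k$. Let $f_k(n)$ be the
least length of such a sequence over $n$ symbols. Blackburn proved that
$f_k(n)\sim\frac1k\binom n2$ for fixed $k$. This paper determines $f_k(n)$
exactly, for every $k$ and all sufficiently large $n$: if $n-1=2kr-s$ with
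$0\le s<2k$, then
\[
f_k(n)=nr+\max\{k-s,0\}.
\]
The paper also treats sequences in which every $t$ symbols must appear among
some $k+1$ consecutive terms. For large $n$, their least length is found
exactly when $t\le3$, when $k\le t$, and when the natural divisibility
conditions hold. In every other case the order of magnitude of the error
term in Blackburn's asymptotic formula is determined.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $F$ be an alphabet of $n$ symbols and let $k$ be a positive integer. A
sequence over $F$ is a \emph{$k$-radius sequence} if every two symbols of
$F$ have occurrences at most $k$ positions apart. For example,
\[
0,1,2,3,4,0,1
\]
is a $2$-radius sequence over five symbols. The least length of a
$k$-radius sequence over $F$ is denoted by $f_k(n)$.

Jaromczyk and Lonc~\cite{JL} introduced these sequences as schedules for
passing large objects through a small cache, and gave a lower bound on
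their length. The value of $f_1(n)$ had been found by Ghosh~\cite{Ghosh}.
After constructions for special values of $k$ by Chee, Ling, Tan and
Zhang~\cite{CLTZ} and by Blackburn and McKee~\cite{BM},
Blackburn~\cite{Blackburn} proved that $f_k(n)\sim\frac1k\binom n2$ for
every fixed $k$. Jaromczyk, Lonc and Truszczy\'nski~\cite{JLT} reduced the
error term to $O(n^{1+\epsilon})$, and D\k{e}bski, Lonc and
Rz\k{a}\.zewski~\cite{DLRcirc} obtained related estimates through
colourings of circulant graphs. Bondy, Lonc and Rz\k{a}\.zewski~\cite{BLR}
constructed shortest $2$-radius sequences for most $n$, and shortest or
nearly shortest $k$-radius sequences for certain infinite families of $n$.
We show that the lower bound of Jaromczyk and Lonc is attained for every
$k$ and all large $n$.

\begin{theorem}
\label{thm:main}
Let $k$ be a fixed positive integer. Write $n-1=2kr-s$, where $r$ and $s$
are integers and $0\le s<2k$. For all sufficiently large $n$,
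\[
f_k(n)=nr+\max\{k-s,0\}.
\]
\end{theorem}

Now let $2\le t\le k+1$. Following~\cite{Blackburn}, let $f_{t,k}(n)$ be
the least length of a \emph{$t$-subset $k$-radius sequence}, in which every
$t$-subset of $F$ appears among some $k+1$ consecutive terms. Define
\[
g_0=\binom{k}{t-1},\quad g_1=tg_0,\quad
g_i=\gcd\left(\binom{k+1-i}{t-i},\binom{k-i}{t-i-1}\right)
\quad(2\le i<t).
\]
Blackburn showed that $f_{t,k}(n)\sim\binom nt/g_0$; the case $t=k+1$ had
been studied in~\cite{LTT}. For $1\le i<t$, say that $n$ is
\emph{obstructed at $i$} if $g_i$ does not divide $\binom{n-i}{t-i}$.
Theorem~\ref{thm:main} is the case $t=2$ of the following result.

\begin{theorem}
\label{thm:general}
Fix $k$ and $t$ with $2\le t\le k+1$. Put $b=\binom{k-1}{t-2}$, and write
$\binom{n-1}{t-1}=g_1r-s$ with $0\le s<g_1$. Suppose that $t\le3$, or that
$k\le t$, or that $n$ is not obstructed at any $i$. If $n$ is sufficiently
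large, then
\[
f_{t,k}(n)=nr+\max\{k-\lfloor s/b\rfloor,0\}.
\]
\end{theorem}

For every other pair $(t,k)$ this formula fails for infinitely many $n$
(see Section~\ref{sec:comments}). We can still find the order of the error
term, and we can do the same for the packing problem posed
in~\cite{Blackburn}. Let $F_{t,k}(n)$ be the greatest length of a sequence
in which equal terms are more than $k$ apart and no $t$-subset of $F$
occupies two different sets of positions of diameter at most $k$. (The
asymptotic value of $F_{t,k}(n)$ follows from~\cite{DLRfrag}.)

\begin{theorem}
\label{thm:order}
Fix $k$ and $t$ with $2\le t\le k+1$. If $n$ is sufficiently large, and $i$
is the largest index at which $n$ is obstructed, then
\[
f_{t,k}(n)=\frac1{g_0}\binom nt+\Theta(n^i)\qquad\text{and}\qquad
F_{t,k}(n)=\frac1{g_0}\binom nt-\Theta(n^i).
\]
\end{theorem}

All three theorems come from Theorem~\ref{thm:exact} below, which says that
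divisibility is the only obstacle to covering a nearly complete hypergraph
exactly by one sequence. The closest earlier results are two cases of this
statement for simple hypergraphs. Glock, Joos, K\"uhn and
Osthus~\cite{GJKO} treated $k=t-1$ in their proof of the
Chung--Diaconis--Graham conjecture on universal cycles. Glock, Parczyk,
Rathke and Szab\'o~\cite{GPRS} treated $k=t$, using iterative absorption.
We take from~\cite{GPRS} the idea of merging short cycles into a long
sequence by means of switchers prepared in advance. Our switchers are
explicit, and we avoid iteration by following the refined absorption scheme
of Delcourt and Postle~\cite{DP}.

Section~\ref{sec:proof} states Theorem~\ref{thm:exact} and deduces
Theorems~\ref{thm:main} and~\ref{thm:general}. Sections~\ref{sec:exact}
and~\ref{sec:order} prove Theorems~\ref{thm:exact} and~\ref{thm:order}, and
Section~\ref{sec:comments} contains comments and open problems.

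\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
\label{sec:proof}

From now on $k$ and $t$ are fixed and $n$ is large. Cyclic sequences always
have length at least $3k+1$. A \emph{window} is a set of $k+1$ consecutive
positions, and a \emph{local set} is a set of $t$ positions that fits in a
window. A sequence of length $m\ge k$ has $(m-k)g_0+\binom kt$ local sets,
and a cyclic sequence of length $m$ has $mg_0$.

Consider a set of $i$ positions of diameter $d\le k$, where $1\le i<t$,
that avoids the first $k$ and last $k$ positions. It lies in $k-d+1$
windows. Going through these from left to right, we find that it lies in
exactly
\begin{equation}
\label{eq:count}
\binom{k+1-i}{t-i}+(k-d)\binom{k-i}{t-i-1}
\end{equation}
local sets. This number is $g_0+kb=g_1$ when $i=1$. When $i\ge2$, the
greatest common divisor of its possible values is $g_i$. In the same way,
if $j\le k$ then the $j$th position from either end lies in
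\begin{equation}
\label{eq:end}
g_1-(k+1-j)b
\end{equation}
local sets, provided that $m\ge2k$.

We start with the lower bound, which for $t=2$ goes back to~\cite{JL}. Put
\[
c=\max\{k-\lfloor s/b\rfloor,0\}.
\]

\begin{lemma}
\label{lem:lower}
If $n\ge2k+1$, then $f_{t,k}(n)\ge nr+c$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_m$ be a shortest $t$-subset $k$-radius sequence. Suppose
that $a_i=a_j$ with $i<j\le k+1$. A local set that contains $i$ and not $j$
stays local when $i$ is replaced by $j$, so $a_i$ could be deleted. Hence
$a_1,\dots,a_{k+1}$ are distinct.

Each symbol must appear in at least $\binom{n-1}{t-1}=g_1r-s$ local sets,
and so occurs at least $r$ times. By~\eqref{eq:end}, the symbol $a_j$
occurs at least $r+1$ times if $j\le k$ and $(k+1-j)b>s$. There are $c$
such values of $j$.
\end{proof}

The upper bound needs some notation. A \emph{vector} is an integer-valued
function $Z$ on $t$-sets of symbols. We regard $t$-graphs ($t$-uniform
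hypergraphs) as vectors with values $0$ and $1$, and multigraphs as
non-negative vectors. We write $K(S)$ for the complete $t$-graph on the
symbols of $S$, and $K=K(F)$. Put $\deg_Z(S)=\sum_{e\supseteq S}Z(e)$ and
$|Z|=\deg_Z(\emptyset)$. The vector $Z$ is
\begin{itemize}
\item \emph{$\theta$-sparse} if $\sum_{e\supseteq S}|Z(e)|\le\theta n$ for
every $(t-1)$-set $S$;
\item \emph{divisible} if $g_{|S|}$ divides $\deg_Z(S)$ whenever
$1\le|S|<t$.
\end{itemize}
Summing the degrees of single symbols shows that $g_0$ divides $|Z|$ when
$Z$ is divisible.

A sequence $\ba$, cyclic or not, is \emph{proper} if equal terms are more
than $k$ apart. Each local set then carries a $t$-set of symbols, and we
write $\partial\ba$ for the multigraph of all these $t$-sets. The
\emph{ends} of a non-cyclic sequence are the words formed by its first $k$
terms and its last $k$ terms. If these are $\bu$ and $\bv$, the sequence
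goes \emph{from $\bu$ to $\bv$}.

By~\eqref{eq:count}, $\partial\ba$ is divisible for every proper cyclic
sequence $\ba$. It follows that $\partial\ba-\partial\ba'$ is divisible
whenever $\ba$ and $\ba'$ are proper sequences with the same ends: close
both into cyclic sequences using the same $3k$ new symbols.

\begin{theorem}
\label{thm:exact}
There exists $\eta>0$ such that the following holds for all sufficiently
large $n$. Let $\bu$ and $\bv$ be words, each of $k$ distinct symbols, and
let $Z$ be a vector such that
\begin{enumerate}
\item[(i)] $Z\ge K(\bu)+K(\bv)$;
\item[(ii)] $Z-K$ is $\eta$-sparse;
\item[(iii)] $Z-\partial\bz$ is divisible for some (equivalently, every)
proper sequence $\bz$ from $\bu$ to $\bv$.
\end{enumerate}
Then $Z=\partial\ba$ for some proper sequence $\ba$ from $\bu$ to $\bv$.
\end{theorem}

\begin{corollary}
\label{cor:cyclic}
There exists $\eta'>0$ such that, for large $n$, every divisible multigraph
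$Z$ with $Z-K$ being $\eta'$-sparse equals $\partial\ba$ for a proper
cyclic sequence $\ba$. This sequence has length $|Z|/g_0$.
\end{corollary}
\begin{proof}
Choose $\bu$ greedily so that $K(\bu)\le Z$. A long proper sequence
$\bu\bw\bu$ covers the same $t$-sets as the cyclic sequence $\bu\bw$,
together with one extra copy of $K(\bu)$. So we may apply
Theorem~\ref{thm:exact} to $Z+K(\bu)$, with $\bv=\bu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Lemma~\ref{lem:lower}, it suffices to construct a sequence of length
$nr+c$. If $n$ is not obstructed, then $K$ is divisible, $s=0$ and $c=k$.
Corollary~\ref{cor:cyclic} gives a cyclic sequence of length
$\binom nt/g_0=nr$. We write it out once and repeat its first $k$ terms.

So assume that $n$ is obstructed, and that $t\le3$ or $k\le t$. Then
$g_i=1$ for $2\le i<t$, and therefore $s\ge1$. Choose $\bu=u_1\cdots u_k$
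and $\bv=v_1\cdots v_k$ with $u_j=v_{k-c+j}$ for $1\le j\le c$, and with no
other symbols in common. Let $J$ be the set of the $c$ common symbols.
Define the \emph{deficit} $\delta(x)$ of a symbol $x$ by starting from $0$,
adding $(k+1-j)b$ if $x=u_j$, and adding $jb$ if $x=v_j$.
By~\eqref{eq:end}, if $x$ occurs $m(x)$ times in a proper sequence $\ba$
from $\bu$ to $\bv$ of length at least $2k$, then
\begin{equation}
\label{eq:degree}
\deg_{\partial\ba}(x)=g_1m(x)-\delta(x).
\end{equation}

We aim for $m(x)=r+1_J(x)$, so we seek a multigraph $E\ge K(J)$ with
degrees
\[
\epsilon(x)=s+g_11_J(x)-\delta(x).
\]
If $x\notin J$, then $\delta(x)\le(k-c)b\le s$, and so $\epsilon(x)\ge0$.
If $x\in J$, then $\delta(x)=(2k+1-c)b\le(k+1)b+s$, and so
\[
\epsilon(x)\ge g_1-(k+1)b=\binom{k-1}{t-1}\ge\deg_{K(J)}(x).
\]
Moreover
\[
\sum_x\epsilon(x)=g_1(nr+c)-t\binom nt-t(t-1)\binom{k+1}{t}
\]
is a multiple of $t$. Thus the numbers $\epsilon(x)-\deg_{K(J)}(x)$ are
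non-negative and bounded, and their sum $\Sigma$ is a multiple of $t$ with
$\Sigma\ge n-2k$. List each symbol this many times, keeping equal symbols
together, and deal the list in rotation into $\Sigma/t$ sets. For large $n$
no set receives a symbol twice. These $t$-sets, together with $K(J)$, form
$E$.

Let $Z=K+E$. Condition~(i) of Theorem~\ref{thm:exact} holds because
$E\ge K(J)$, and~(ii) holds because $E$ has bounded degrees. Since
\[
\deg_Z(x)=g_1(r+1_J(x))-\delta(x),
\]
condition~(iii) follows from~\eqref{eq:degree}. So there is a sequence
$\ba$ from $\bu$ to $\bv$ with $\partial\ba=Z\ge K$. By~\eqref{eq:degree}
again, $x$ occurs $r+1_J(x)$ times in $\ba$, so $\ba$ has length $nr+c$.
\end{proof}

\section{The proof of Theorem~\ref{thm:exact}}
\label{sec:exact}

Put $\ell=3k+1$. A \emph{cycle} is a cyclic sequence of $\ell$ or $\ell+1$
distinct symbols. The plan is to cover almost all of $Z$ by one sequence,
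in such a way that the remainder splits into cycles from a short list fixed
in advance. For each cycle on the list, the sequence will contain a segment
that can be rearranged to cover that cycle too.

\subsection{Quoted results}

We use three theorems from design theory and hypergraph theory. The first
is a special case of a theorem of Glock, K\"uhn, Lo and
Osthus~\cite[Theorem~1.1]{GKLO}. We write $K_q^t$ for the complete
$t$-graph on $q$ vertices.

\begin{theorem}
\label{thm:GKLO}
Let $H$ be a $t$-graph and let $q$ be sufficiently large. Suppose that, for
$0\le i<t$, the greatest common divisor of the degrees of the $i$-sets in
$H$ divides $\binom{q-i}{t-i}$. Then $K_q^t$ is an edge-disjoint union of
copies of $H$.
\end{theorem}

The second is the Refined Omni-Absorber Theorem of Delcourt and
Postle~\cite{DP}.

\begin{theorem}
\label{thm:DP}
For each $q>t$ there exist $C_0\ge1$ and $\epsilon_0>0$ with the following
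property. Let $G$ be a $t$-graph on $n$ vertices in which every
$(t-1)$-set has degree at least $(1-\epsilon_0)n$. Let $X\subseteq G$ be
$\theta$-sparse, where $n^{-1/t}\log n\le\theta\le1/C_0$. Then there exist
a $C_0\theta$-sparse $t$-graph $A\subseteq G-X$ and a family $\mathcal Q$
of copies of $K_q^t$ in $X+A$ such that
\begin{enumerate}
\item[(a)] each edge lies in at most $C_0$ members of $\mathcal Q$;
\item[(b)] if $L\subseteq X$, and $\binom{q-|S|}{t-|S|}$ divides
$\deg_L(S)$ whenever $0\le|S|<t$, then $L+A$ is an edge-disjoint union of
members of $\mathcal Q$.
\end{enumerate}
\end{theorem}

The third is due to Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}.

\begin{theorem}
\label{thm:EGJ}
Let $0<\delta<1$ and $R\ge2$, put $\epsilon=\delta/(50R^2)$, and let
$\Delta$ be sufficiently large. Let $\mathcal H$ be an $R$-uniform
hypergraph with degrees at most $\Delta$, codegrees at most
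$\Delta^{1-\delta}$, and at most $\exp(\Delta^{\epsilon^2})$ hyperedges.
Suppose we are given at most $\exp(\Delta^{\epsilon^2})$ non-negative
weight functions $\omega$ on the hyperedges, each with total weight
$\omega(\mathcal H)\ge\Delta^{1+\delta}\max\omega$. Then $\mathcal H$ has a
matching $\mathcal M$ with
$\omega(\mathcal M)=(1\pm\Delta^{-\epsilon})\,\omega(\mathcal H)/\Delta$
for each of these functions.
\end{theorem}

We also need two classical facts. First, the inclusion matrix of the
$t$-subsets against the $(k+1)$-subsets of a $(k+1+t)$-set is invertible
over $\mathbb Q$~\cite{Gottlieb}. Secondly, suppose that $n\ge2i$ and that
an integer-valued function on $i$-sets gives degree $0$ to every set of
size less than $i$. Then it is an integer combination of \emph{octahedra}
$(x_1-y_1)\cdots(x_i-y_i)$, where the $2i$ symbols are distinct and each
monomial is read as an $i$-set~\cite{GJ}.

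\subsection{Divisibility}

The first lemma is essentially due to Wilson~\cite{Wilson}.

\begin{lemma}
\label{lem:lattice}
Take a family of multigraphs, each on at most $n-t$ vertices. For
$0\le i\le t$, let $d_i$ be the greatest common divisor of the degrees of
all $i$-sets in all members of the family. If $d_{|S|}$ divides $\deg_Z(S)$
whenever $|S|\le t$, then $Z$ is an integer combination of copies of
members of the family.
\end{lemma}
\begin{proof}
For $i=0,1,\dots,t$ in turn, we subtract copies so as to make the degrees
of all $i$-sets vanish. The hypothesis on $Z$ is preserved as we do so.
Suppose that all smaller sets have degree $0$. Then the degrees of the
$i$-sets form $d_i$ times an integer combination of octahedra. Take one of
these, $(x_1-y_1)\cdots(x_i-y_i)$, and let $d$ be the degree of some
$i$-set in some member of the family. Choose a copy $H$ of this member that
has this $i$-set at $\{x_1,\dots,x_i\}$ and avoids every $y_j$. Let
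$\tau_j$ exchange $x_j$ and $y_j$. In the vector $\prod_j(1-\tau_j)H$, sets
of size less than $i$ have degree $0$, and the degrees of the $i$-sets form
$d$ times the octahedron. As $d_i$ is an integer combination of the numbers
$d$, the step can be completed.
\end{proof}

By~\eqref{eq:count}, the family of all $\partial C$ with $C$ a cycle has
$d_i=g_i$ for $0\le i<t$, and $d_t=1$. Hence
\begin{equation}
\label{eq:lattice}
\text{every divisible vector is an integer combination of vectors }\partial C.
\end{equation}

For a positive integer $N$, define
\[
\Phi_N(Z)=(\deg_Z(S)\bmod N)_{0\le|S|<t}.
\]
This is a homomorphism to an abelian group $\Gamma$ with
$\log_2|\Gamma|=O(n^{t-1})$.

\begin{lemma}
\label{lem:generate}
Fix $N$ and a non-empty $t$-graph $H$. For large $n$ there is a family of
copies of $H$ whose images under $\Phi_N$ generate the same group as the
images of all copies of $H$, such that each $(t-1)$-set lies in the vertex
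sets of $O(\log n)$ members of the family.
\end{lemma}
\begin{proof}
Let $H_1,H_2,\dots$ be independent uniformly random copies of $H$. Let
$\Gamma_j$ be generated by $\Phi_N(H_1),\dots,\Phi_N(H_j)$, and let $p_j$
be the probability that $\Phi_N(H_{j+1})\notin\Gamma_j$. The sequence $p_j$
is non-increasing. Its sum is at most $\log_2|\Gamma|$, since the subgroup
at least doubles whenever it grows. So $p_m\le1/2$ for
$m=\lceil2\log_2|\Gamma|\rceil$. By symmetry under permutations of $F$, the
image of any \emph{fixed} copy lies outside $\Gamma_m$ with probability
$p_m$.

Let $H$ have $v$ vertices, so there are at most $n^v$ copies. Take
$\lceil(v+1)\log_2n\rceil$ independent batches of $m$ random copies. With
probability at least $1-1/n$, they generate the image of every copy. Each
$(t-1)$-set lies in $O(\log n)$ of the chosen copies in expectation, and
the Chernoff bound completes the proof.
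\end{proof}

\subsection{Two gadgets}

Let $H$ be a $t$-graph, and let $R$ be a finite set with a distinguished
element $0$. Replace each vertex $x$ of $H$ by the vertices $(x,y)$ with
$y\in R$, identifying $(x,0)$ with $x$, and replace each edge by all its
$|R|^t$ lifts. Let $H^*$ be the resulting $t$-graph with $H$ itself
removed. No edge of $H^*$ lies within the vertex set of $H$. Before $H$ is
removed, every set of size less than $t$ has degree divisible by $|R|$. So
\begin{equation}
\label{eq:negate}
\Phi_N(H^*)=-\Phi_N(H)\quad\text{if $N$ divides $|R|$.}
\end{equation}

\begin{lemma}
\label{lem:negate}
Given $N$, we can choose $R$ with $|R|$ divisible by $N$ so that, for every
cycle $C$, the $t$-graph $(\partial C)^*$ is an edge-disjoint union of
$t$-graphs $\partial C'$ with $C'$ a cycle.
\end{lemma}
\begin{proof}
Let $R$ be a product of finite fields, each with more than $\ell$ elements,
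such that $N$ divides $|R|$. Choose $\xi_1,\dots,\xi_{\ell+1}\in R$ whose
differences are units. Let $C=c_1c_2\cdots$. Each polynomial $f$ over $R$
of degree less than $t$ gives a cycle with terms $(c_j,f(\xi_j))$. By
interpolation, each lift of an edge of $\partial C$ is covered by exactly
one of these cycles. The zero polynomial gives $C$.
\end{proof}

The next lemma provides our switchers.

\begin{lemma}
\label{lem:switch}
For every cycle $C$ there are proper sequences $\alpha$ and $\beta$ of
bounded length, made from the symbols of $C$ and some new symbols, such
that
\begin{enumerate}
\item[(a)] $\alpha$ and $\beta$ have the same ends, and
$\partial\beta=\partial\alpha+\partial C$;
\item[(b)] $\partial\alpha$ has no repeated edges;
\item[(c)] each edge of $\partial\alpha$ meets $C$ in a proper subset of an
edge of $\partial C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a prime $P>2\binom{2k}{t-1}$, and let $\zeta$ be a primitive element of
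the field $\mathbb F$ of order $P^t$. Choose $\mathbb F_P$-linear maps
$\phi_1,\dots,\phi_{2k}\colon\mathbb F\to\mathbb F_P$ so that, in each of
the lists
\[
\phi_1(x),\dots,\phi_{2k}(x)\qquad\text{and}\qquad
\phi_1(x),\dots,\phi_k(x),\phi_{k+1}(\zeta x),\dots,\phi_{2k}(\zeta x),
\]
any $t$ of the maps are linearly independent. This can be done one map at a
time, since each choice must avoid fewer than $P$ proper subspaces.

Let $C=c_1c_2\cdots$. We use symbols $(j,y)$ with $1\le j\le2k$ and
$y\in\mathbb F_P$, where $(j,0)=c_j$ and the others are new. For
$x\in\mathbb F$ define the words
\[
\lambda_x=\bigl((j,\phi_j(x))\bigr)_{1\le j\le k},\qquad
\mu_x=\bigl((j,\phi_j(x))\bigr)_{k<j\le2k}.
\]
Let $\pi(x)=1+\zeta(x-1)$. Then
\begin{equation}
\label{eq:trade}
\sum_{x\in\mathbb F}\partial(\lambda_x\mu_x)
=\sum_{x\in\mathbb F}\partial(\lambda_x\mu_{\pi(x)}).
\end{equation}
Indeed, by the choice of the $\phi_j$, both sides contain exactly once each
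set $\{(j,y_j):j\in T\}$, where $T\subseteq\{1,\dots,2k\}$ is local and the
$y_j$ are arbitrary.

The permutation $\pi$ fixes $1$ and permutes the other elements cyclically.
Let $\tau$ exchange $0$ and $1$, and put $\kappa=\tau\pi\tau$. Then
$\kappa$ fixes $0$ and permutes the non-zero elements cyclically. Also
$\tau\pi$ is a cyclic permutation of the whole of $\mathbb F$. As $P^t$ is
odd, so is $\kappa\pi=(\tau\pi)^2$.

Write $C=\lambda_0\mu_0\sigma_0$, where $\sigma_0$ has more than $k$ terms.
For each $x\ne0$, let $\sigma_x$ be a word of $2k$ further new symbols.
Define two proper cyclic sequences:
\begin{itemize}
\item $\alpha^\circ$ consists of the blocks $\lambda_x\mu_x\sigma_x$ for
$x\ne0$, with block $x$ followed by block $\kappa(x)$;
\item $\beta^\circ$ consists of the blocks
$\lambda_x\mu_{\pi(x)}\sigma_{\pi(x)}$ for $x\in\mathbb F$, with block $x$
followed by block $\kappa\pi(x)$.
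\end{itemize}
A local set that meets $\sigma_x$ lies in the word
$\mu_x\sigma_x\lambda_{\kappa(x)}$. Each such word occurs once in
$\beta^\circ$, and once in $\alpha^\circ$ and $C$ taken together. The other
local sets are accounted for by~\eqref{eq:trade}. Hence
$\partial\beta^\circ=\partial\alpha^\circ+\partial C$. Cutting both
sequences at the middle of $\sigma_1$ removes the same edges from each, and
gives sequences $\alpha$ and $\beta$ satisfying~(a).

The left side of~\eqref{eq:trade} has no repeated edges, and each word
$\mu_x\sigma_x\lambda_{\kappa(x)}$ has distinct symbols. This gives~(b).
Finally, the symbols of $C$ in a local set of $\alpha$ all come from one
word $\lambda_x\mu_x$ with $x\ne0$. They therefore lie in a window of $C$.
There are at most $t-1$ of them, as at most $t-1$ of the $\phi_j$ vanish at
$x$. This gives~(c).
\end{proof}

\subsection{Embedding and joining}

We place gadgets by a standard random greedy argument. Fix $h\ge4k$. A
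\emph{task} is a $t$-graph on at most $h$ vertices, some of which (the
\emph{roots}) are symbols of $F$, such that every edge contains a non-root.
To \emph{embed} a task is to replace its non-roots by distinct symbols that
are not among its roots. A list of tasks is \emph{$\theta$-sparse} if, for
each $I\subseteq F$ with $|I|<t$, at most $\theta n^{t-|I|}$ of the tasks
have an edge containing $I$. Note that in a $\theta$-sparse multigraph,
such a set $I$ has degree at most $\theta n^{t-|I|}$.

A $t$-graph $G$ is \emph{$\rho$-rich} if, for any collection of at most
$h^t$ sets of size $t-1$, at least $\rho n$ symbols extend all these sets
to edges of $G$. Deleting a $\theta$-sparse $t$-graph from $G$ leaves it
$(\rho-h^t\theta)$-rich.

\begin{lemma}
\label{lem:embed}
Given $h$ and $\rho>0$, there exists $B$ such that the following statements
hold for each fixed $\theta\in(0,1/B]$, all large $n$, and every
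$\rho$-rich $t$-graph $G$.
\begin{enumerate}
\item[(a)] The tasks in a $\theta$-sparse list can be embedded in $G$ so
that their images are edge-disjoint and have $B\theta$-sparse union.
\item[(b)] Let $\bp_1,\dots,\bp_m$ be proper sequences of length at least
$k$, such that each $(t-1)$-set lies in at most $\theta n$ of their $2m$
ends. Then we can insert $2k$ symbols between each $\bp_j$ and $\bp_{j+1}$
to obtain a proper sequence $\bp$ for which
$\partial\bp-\sum_j\partial\bp_j$ is a $B\theta$-sparse subgraph of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B_0=(1+2h/\rho)^{t-1}$ and $B=6h^{t+1}B_0/\rho$. Embed the tasks in
order, stopping if the union of the images so far is not
$2hB_0\theta$-sparse. Within a task, choose the images of the non-roots one
at a time. Each is chosen uniformly from the symbols, not yet present in
the task, for which all edges now completed are unused edges of $G$. There
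are at least $\rho n-2h^{t+1}B_0\theta n-h\ge\rho n/2$ choices.

Fix a $(t-1)$-set $S$ and a task, and let $I$ be the set of roots of the
task that lie in $S$. The image can have an edge containing $S$ only if the
task has an edge containing $I$. In that case the probability, conditional
on all earlier tasks, is at most $(2h/\rho n)^{t-1-|I|}$. The sum of these
bounds over all tasks is at most
\[
\sum_{I\subseteq S}\theta n^{t-|I|}(2h/\rho n)^{t-1-|I|}=B_0\theta n.
\]
By the Chernoff bound, with probability $1-o(1)$ every $S$ lies in an edge
of at most $2B_0\theta n$ images. Each image has at most $h$ edges
containing $S$. So the process does not stop, and~(a) follows.

For~(b), write $2k$ non-roots between the last end of $\bp_j$ and the first
end of $\bp_{j+1}$. Form a task from the local sets that contain a
non-root. None of these meets both ends, so they carry distinct edges even
if the two ends share symbols. For the same reason, a set of roots lying in
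an edge lies in one end. As $k\ge t-1$, a set $I$ with $|I|<t$ lies in at
most $\theta n^{t-|I|}$ ends. So the list of tasks is $\theta$-sparse,
and~(a) applies.
\end{proof}

If every $\bp_j$ has length greater than $k$ and $\sum_j\partial\bp_j$ is
$\theta$-sparse, then the hypothesis of~(b) holds with $2\theta$ in place
of $\theta$.

\subsection{Covering almost everything}

The next lemma combines the weight adjustment used for the Boost Lemma
of~\cite{GKLO} with a random walk. Arguments of this kind appear
in~\cite{JK,GPRS}.

\begin{lemma}
\label{lem:nibble}
There exists $\eta_0>0$ such that the following holds for every $\gamma>0$
and all large $n$. If $G$ is a $t$-graph and $K-G$ is $\eta_0$-sparse, then
there are proper sequences $\bp_1,\dots,\bp_m$ of length greater than $k$
such that $G-\sum_j\partial\bp_j$ is a $\gamma$-sparse $t$-graph, and each
$(t-1)$-set lies in at most $\gamma n$ of their ends.
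\end{lemma}
\begin{proof}
A \emph{clique} is a set all of whose $t$-subsets are edges of $G$. For
small $\eta_0$, each clique of size at most $k+t$ can be extended by at
least $n/2$ symbols. An edge $e$ lies in $\binom{n-t}{k+1-t}-c_e$ cliques
of size $k+1$, where $0\le c_e=O(\eta_0n^{k+1-t})$. It also lies in
$\Omega(n^{k+1})$ cliques $U$ of size $k+1+t$. For each such $U$, inverting
the inclusion matrix gives bounded real weights $\psi_{e,U}$ on the
$(k+1)$-subsets of $U$, with total $1$ over the subsets containing $e$, and
total $0$ over the subsets containing any other given edge. Let $\psi_e$ be
the average of $\psi_{e,U}$ over $U$, and put
\[
w=1+\sum_{e\in G}c_e\psi_e,
\]
a function on the cliques of size $k+1$. The cliques containing any given
edge have total weight $\binom{n-t}{k+1-t}$. Each clique of size $k+1$ is
affected by $O(n^t)$ pairs $(e,U)$, each contributing $O(\eta_0n^{-t})$. So
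we may fix $\eta_0$ so that $1/2\le w\le3/2$.

Let $M$ be a constant, large in terms of $\gamma$. Generate a random
sequence of length $M$ as follows. Start with an ordered clique of size
$k+1$, chosen with probability proportional to its weight. Choose each
later term with probability proportional to the weight of the clique it
forms with the preceding $k$ terms. As $w$ does not depend on the ordering,
all windows have the same distribution. Hence each local set carries a
uniformly random edge of $G$. Also, any particular sequence $\bp$ has
probability $\Pr(\bp)=O(n^{-M})$.

Define a hypergraph $\mathcal H$ as follows. For each sequence $\bp$ of $M$
distinct symbols, take $\lfloor n^{M+1}\Pr(\bp)\rfloor$ hyperedges. Each
consists of the edges of $\partial\bp$, regarded as vertices of
$\mathcal H$, and one private vertex of its own. If $R$ is the number of
local sets in $\bp$, then $\mathcal H$ is $(R+1)$-uniform, with degrees at
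most
\[
\Delta=Rn^{M+1}/|G|=\Theta(n^{M+1-t}).
\]
Two distinct edges of $G$ span at least $t+1$ symbols, so the codegrees are
$O(n^{M-t})=O(\Delta/n)$.

Call a local set \emph{inner} if it avoids the first and last windows.
There are $R'\ge R-2(k+1)g_0$ inner sets. For a $(t-1)$-set $S$, let
$\omega_S$ give a hyperedge arising from $\bp$ the weight equal to the
number of inner sets of $\bp$ whose symbols include $S$. Then
\[
\omega_S(\mathcal H)=n^{M+1}R'\deg_G(S)/|G|-O(n^{M+1-t})
=(R'/R-o(1))\Delta\deg_G(S),
\]
where the error term allows for rounding and for sequences with a repeated
symbol. Apply Theorem~\ref{thm:EGJ} with $\delta=1/(2M)$, noting that
$\Delta^\delta=O(\sqrt n)$. We obtain edge-disjoint $t$-graphs
$\partial\bp_j\subseteq G$ such that, for every $S$, all but
$(1-R'/R+o(1))n\le\gamma n$ of the edges of $G$ containing $S$ are carried
by inner sets. The exceptional edges include all uncovered edges containing
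$S$. They also include a different edge for each end containing $S$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Choose a large $q$ with $q\equiv t-1\pmod{t!\,\ell g_0g_1\cdots g_{t-1}}$.
By Theorem~\ref{thm:GKLO}, $K_q^t$ is an edge-disjoint union of $t$-graphs
$\partial C$ with $C$ a cycle. Put $N=\prod_{i=0}^{t-1}\binom{q-i}{t-i}$.
Let $h\ge4k$ bound the number of symbols in the gadgets of
Lemmas~\ref{lem:negate} and~\ref{lem:switch}. Choose $p>0$ small in terms
of these constants, then $\gamma>0$ small in terms of $p$, and put
$\eta=\gamma$. The constants in the notation $O(p)$ depend only on $k$ and
$t$.

Write
\[
Z=K(\bu)+K(\bv)+G+E,
\]
where the $t$-graph $G$ is the support of $Z-K(\bu)-K(\bv)$, and $E\ge0$.
Both $K-G$ and $E$ are $2\gamma$-sparse. In particular, $G$ is still
$\frac12$-rich after the deletion of any $O(p)$-sparse $t$-graph.

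\emph{Step 1: a reserve.} Include each edge of $G$ in $X_0$ independently
with probability $p$. By the Chernoff bound we may assume that $X_0$ is
$2p$-sparse and $\rho$-rich, where $\rho=p^{h^t}/4$.

\emph{Step 2: correcting degrees.} Apply Lemma~\ref{lem:generate} to both
lengths of cycle. By~\eqref{eq:lattice}, we obtain a family $\mathcal G$ of
cycles such that the elements $\Phi_N(\partial C)$ with $C\in\mathcal G$
generate the image of every divisible vector. For each $C\in\mathcal G$
take $N$ copies of the task $(\partial C)^*$ from Lemma~\ref{lem:negate},
rooted at the symbols of $C$. This list is $p$-sparse. Use
Lemma~\ref{lem:embed}(a) to embed it in $G-X_0$. We call the images
\emph{correctors}; their union $Y$ is $O(p)$-sparse.
By~\eqref{eq:negate},
\begin{equation}
\label{eq:correct}
\text{for each divisible $L$, some union $Y'$ of correctors has }
\Phi_N(L+Y')=0.
\end{equation}

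\emph{Step 3: a list of cycles.} Apply Theorem~\ref{thm:DP} to $G$ and
$X=X_0+Y$, to obtain an $O(p)$-sparse $t$-graph $A$ and a family
$\mathcal Q$. Fix a decomposition into cycles of each member of
$\mathcal Q$ and of each corrector. Let $\mathcal C$ be the list of all the
cycles that arise, with repetitions. The multigraph
$\sum_{C\in\mathcal C}\partial C$ is at most $(C_0+1)(X+A)$, so it is
$O(p)$-sparse.

\emph{Step 4: switchers.} For each entry $C$ of $\mathcal C$, regard the
$t$-graph $\partial\alpha$ of Lemma~\ref{lem:switch} as a task rooted at
the symbols of $C$. By parts~(b) and~(c) of that lemma, these are indeed
tasks, and they form an $O(p)$-sparse list. Embed them in $G-X-A$, and let
$\alpha_C$ and $\beta_C$ be the resulting sequences over $F$. Use
Lemma~\ref{lem:embed}(b) to join all the $\alpha_C$ into one sequence
$\bw$, using further edges of $G-X-A$. Then $\partial\bw$ is an
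$O(p)$-sparse subgraph of $G-X-A$.

\emph{Step 5: covering the bulk.} As $p$ is small, Lemma~\ref{lem:nibble}
applies to $G-X-A-\partial\bw$. It gives sequences $\bp_1,\dots,\bp_m$. Let
$E'$ consist of the edges they leave uncovered, together with $E$. This
multigraph is $3\gamma$-sparse.

For each edge $e$ of $E'$, counted with multiplicity, form a task with root
set $e$ and $k+1-t$ non-roots, whose edges are all the $t$-subsets other
than $e$. Embed these tasks in $X_0$. For each $e$ we obtain a sequence of
$k+1$ distinct symbols that covers $e$ and otherwise uses only edges of
$X_0$. (If $t=k+1$, the sequence is just $e$.) Because $\gamma$ is small in
terms of $p$, the unused part of $X_0$ is still $(\rho/2)$-rich. Now use
Lemma~\ref{lem:embed}(b), in this unused part, to join $\bu$, $\bw$, the
$\bp_j$, the sequences just constructed, and $\bv$. The lemma applies since
each $(t-1)$-set lies in at most $B'\gamma n$ ends, where $B'$ does not
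depend on $\gamma$. We obtain a proper sequence $\ba_0$ from $\bu$ to
$\bv$, containing the $\alpha_C$ as disjoint segments, such that
\[
Z-\partial\ba_0=L+Y+A,
\]
where $L$ is the part of $X_0$ that has not been used.

\emph{Step 6: absorbing the remainder.} The left side of the last equation
is divisible by~(iii). Both $Y$ and $A$ decompose into cycles; for $A$,
apply Theorem~\ref{thm:DP}(b) to the empty subgraph. So $L$ is divisible.
Choose $Y'$ as in~\eqref{eq:correct}. Then $L+Y'$ is a subgraph of $X$ that
satisfies the condition of Theorem~\ref{thm:DP}(b), so $L+Y'+A$ decomposes
into members of $\mathcal Q$. Also $Y-Y'$ is a union of correctors. Hence
\[
L+Y+A=\sum_{C\in\mathcal C'}\partial C
\]
for some sublist $\mathcal C'$ of $\mathcal C$. For each $C\in\mathcal C'$,
replace the segment $\alpha_C$ of $\ba_0$ by $\beta_C$. Since $\alpha_C$
and $\beta_C$ have the same ends, the sequence stays proper, and the only
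change in the edges covered is the addition of $\partial C$. The final
sequence $\ba$ goes from $\bu$ to $\bv$ and has $\partial\ba=Z$.
\end{proof}

\section{The proof of Theorem~\ref{thm:order}}
\label{sec:order}

We first show that an error of order $n^i$ is unavoidable. Take a
$t$-subset $k$-radius sequence of length $m$, not necessarily proper. For
each $t$-subset of $F$ choose one local set that carries it, and call the
other local sets \emph{spare}. There are at most $mg_0-\binom nt$ spare
sets.

Let $S$ be an $i$-set of symbols, none of which occurs in either end, and
suppose that no spare set carries all of $S$. Count the pairs $(I,T)$ in
which $T$ is a local set and $I\subset T$ is a set of $i$ positions
carrying $S$. No such $T$ is spare, so there are exactly $\binom{n-i}{t-i}$
pairs. But by~\eqref{eq:count} the number of pairs is a multiple of $g_i$,
a contradiction. So all but $O(n^{i-1})$ of the $i$-sets of symbols are
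carried within spare sets, and therefore $mg_0-\binom nt=\Omega(n^i)$.

Similarly, let $\ba$ be a packing of length $m$. Every $i$-set of symbols
that avoids both ends has degree divisible by $g_i$ in $\partial\ba$, and
so lies in an edge of $K-\partial\ba$. Hence
$\binom nt-(m-k)g_0=\Omega(n^i)$.

We turn to the constructions. Put $N=g_0g_1\cdots g_{t-1}$, and choose $n'$
with $t\le n'<t+t!N$ and $n'\equiv n\pmod{t!N}$. Then
\[
\binom{n'-j}{t-j}\equiv\binom{n-j}{t-j}\pmod N\qquad(0\le j\le t).
\]
Apply Lemma~\ref{lem:lattice} to the family consisting of $K_{n'}^t$ and a
single edge of multiplicity $N$. It shows that $\Phi_N(K)$ lies in the
group generated by the images of copies of $K_{n'}^t$. Let $\mathcal G$ be
a generating family of such copies, as in Lemma~\ref{lem:generate}.

Define $\Psi(Z)=(\deg_Z(S)\bmod g_{|S|})_{1\le|S|<t}$. This map factors
through $\Phi_N$, and its kernel consists of the divisible vectors. By the
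maximality of $i$ and the choice of $n'$, the image under $\Psi$ of a copy
of $K_{n'}^t$ vanishes at every $S$ with $|S|>i$. So these images generate
a group of order $\exp(O(n^i))$, and a minimal subfamily of $\mathcal G$
that generates this group has $O(n^i)$ members. Thus
\[
\Psi(K+E)=0\qquad\text{for some }E=\sum_{Q\in\mathcal G}\lambda_QQ,
\]
where $0\le\lambda_Q<N$ and only $O(n^i)$ of the $\lambda_Q$ are non-zero.
Every $(t-1)$-set has degree $O(\log n)$ in $E$.
Corollary~\ref{cor:cyclic}, applied to $K+E$, shows that
\[
f_{t,k}(n)\le\frac{|K+E|}{g_0}+k=\frac1{g_0}\binom nt+O(n^i).
\]

For packings, take $\lambda_Q$ copies of the task $Q^*$, formed with
$|R|=N$ and rooted at the vertices of $Q$. This list is $\theta$-sparse for
any fixed $\theta>0$, so Lemma~\ref{lem:embed}(a) embeds it in $K$ with an
$\eta'$-sparse union $E'$. We have $|E'|=O(n^i)$, and
$\Psi(E')=-\Psi(E)$ by~\eqref{eq:negate}. So $K-E'$ is a divisible
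$t$-graph. Cutting open the cyclic sequence given by
Corollary~\ref{cor:cyclic} yields a packing of length
$\binom nt/g_0-O(n^i)$. \qed

\section{Comments}
\label{sec:comments}

Theorem~\ref{thm:main} can be rewritten as
\[
f_k(n)=\frac1k\binom n2+\frac{sn}{2k}+\max\{k-s,0\}.
\]
So for large $n$ the error term in Blackburn's theorem equals $k$ when
$n\equiv1\pmod{2k}$, and is linear in $n$ otherwise.

When $t\ge3$ we have $g_{t-1}=1$, so the error term for $f_{t,k}(n)$ is
always $O(n^{t-2})$. If $t\ge4$ and $k>t$, then
\[
g_{t-2}=\gcd\left(\binom{k-t+3}{2},\,k-t+2\right)>1,
\]
and every $n\equiv t\pmod{2g_{t-2}}$ is obstructed at $t-2$. For these $n$
the error term has order $n^{t-2}$, whereas the formula of
Theorem~\ref{thm:general} would make it $O(n)$. Thus that formula holds for
all large $n$ if and only if $t\le3$ or $k\le t$. In the remaining cases we
have found the order of the error term, but not its exact value.

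\begin{problem}
Determine $f_{t,k}(n)$ exactly for large obstructed $n$, when $t\ge4$ and
$k>t$.
\end{problem}

Our proof does not give explicit sequences, and we have not estimated how
large $n$ must be. In particular it says nothing when $k$ grows quickly
with $n$, a range in which asymptotic results are given in~\cite{JLT,DL}.

\begin{problem}
Is there an absolute constant $C$ such that the formula of
Theorem~\ref{thm:main} holds whenever $n\ge(2k)^C$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Blackburn} S.~R. Blackburn, The existence of $k$-radius sequences,
\emph{J. Combin. Theory Ser. A} 119 (2012), 212--217.

\bibitem{BM} S.~R. Blackburn and J.~F. McKee, Constructing $k$-radius
sequences, \emph{Math. Comp.} 81 (2012), 2439--2459.

\bibitem{BLR} A. Bondy, Z. Lonc and P. Rz\k{a}\.zewski, Constructing
optimal $k$-radius sequences, \emph{SIAM J. Discrete Math.} 30 (2016),
452--464.

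\bibitem{CLTZ} Y.~M. Chee, S. Ling, Y. Tan and X. Zhang, Universal cycles
for minimum coverings of pairs by triples, with application to 2-radius
sequences, \emph{Math. Comp.} 81 (2012), 585--603.

\bibitem{DL} M. D\k{e}bski and Z. Lonc, Sequences of large radius,
\emph{European J. Combin.} 41 (2014), 197--204.

\bibitem{DLRfrag} M. D\k{e}bski, Z. Lonc and P. Rz\k{a}\.zewski, Harmonious
and achromatic colorings of fragmentable hypergraphs, \emph{European J.
Combin.} 66 (2017), 60--80.

\bibitem{DLRcirc} M. D\k{e}bski, Z. Lonc and P. Rz\k{a}\.zewski, Achromatic
and harmonious colorings of circulant graphs, \emph{J. Graph Theory} 87
(2018), 18--34.

\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of
the existence conjecture, preprint, arXiv:2402.17855.

\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph
matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.

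\bibitem{Ghosh} S.~P. Ghosh, Consecutive storage of relevant records with
redundancy, \emph{Comm. ACM} 18 (1975), 464--471.

\bibitem{GJKO} S. Glock, F. Joos, D. K\"uhn and D. Osthus, Euler tours in
hypergraphs, \emph{Combinatorica} 40 (2020), 679--690.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of
designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$,
\emph{Mem. Amer. Math. Soc.} 284 (2023), no.~1406.

\bibitem{GPRS} S. Glock, O. Parczyk, S. Rathke and T. Szab\'o, The maximum
diameter of $d$-dimensional simplicial complexes, preprint,
arXiv:2602.20890.

\bibitem{Gottlieb} D.~H. Gottlieb, A certain class of incidence matrices,
\emph{Proc. Amer. Math. Soc.} 17 (1966), 1233--1237.

\bibitem{GJ} J.~E. Graver and W.~B. Jurkat, The module structure of
integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{JL} J.~W. Jaromczyk and Z. Lonc, Sequences of radius $k$: how to
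fetch many huge objects into small memory for pairwise computations, in
\emph{ISAAC 2004}, Lecture Notes in Comput. Sci. 3341, Springer, 2004,
594--605.

\bibitem{JLT} J.~W. Jaromczyk, Z. Lonc and M. Truszczy\'nski, Constructions
of asymptotically shortest $k$-radius sequences, \emph{J. Combin. Theory
Ser. A} 119 (2012), 731--746.

\bibitem{JK} F. Joos and M. K\"uhn, Fractional cycle decompositions in
hypergraphs, \emph{Random Structures Algorithms} 61 (2022), 425--443.

\bibitem{LTT} Z. Lonc, T. Traczyk and M. Truszczy\'nski, Optimal $f$-graphs
for the family of all $k$-subsets of an $n$-set, in \emph{Data Base File
Organization}, Academic Press, 1983.

\bibitem{Wilson} R.~M. Wilson, Signed hypergraph designs and diagonal forms
for some incidence matrices, \emph{Des. Codes Cryptogr.} 17 (1999),
289--297.

\end{thebibliography}

\end{document}
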